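# Universal limit and optimal efficiency of self-trapping in defocusing waveguide arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in a graded-index lattice with any defocusing nonlinearity, the long-distance mean fraction of power in a group of waveguides cannot exceed its value for the fundamental mode of one auxiliary linear guide. The bound holds for every input profile and power, and it vanishes with the index contrast. Gap solitons saturate it in deep lattices, so the least possible leakage from one site of a sinusoidal lattice of depth $s$ is asymptotically $2\pi^{-1/2}s^{-1/4}e^{-2\sqrt s}$. We also prove that a narrow Gaussian beam stays trapped over a number of diffraction lengths that grows without bound with the contrast.

## 1. Introduction

A defocusing nonlinearity broadens a beam in a uniform medium, yet it can confine light to one site of a waveguide array [1,2]. Matuszewski *et al.* [3] found numerically that a narrow Gaussian beam passes from the first behavior to the second as the index contrast grows, and they observed single-site trapping in LiNbO$_3$. Their simulations used one input shape and a finite distance. Later simulations showed that a better loading scheme traps matter waves in considerably shallower lattices [4]. This leaves open whether the contrast imposes a limit that no choice of input can overcome.

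In this paper, we show that such a limit exists at every contrast (Theorem 1) and determine it, including its prefactor, in deep lattices (Theorem 2). We then prove long-distance trapping of a Gaussian input (Theorem 3). All three results concern the continuous model, with every band retained.

## 2. Self-trapping efficiency in photonic lattices

We write the propagation equation as

$$ iu_z=Hu+g(|u|^2)u,\qquad H=-\partial_x^2+V(x). \tag{1}$$

Here $V\ge0$ is bounded and Lipschitz, and its minima are the waveguides. The response $g$ is smooth and nondecreasing, with $g(0)=0$. This includes Kerr media and the photovoltaic response $g\propto I/(1+I)$ of Ref. [3].

Let $G(I)=\int_0^Ig$. Every nonzero input in the Sobolev space $H^1$ gives a global solution, which depends continuously on the input and preserves $H^2$ regularity [5]. It conserves

$$P=\int|u|^2dx,\qquad \mathcal E=\int\left(|u_x|^2+V|u|^2+G(|u|^2)\right)dx\ \ge\ \|u_x\|^2 .$$

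Unmarked norms are $L^2$ norms. For a window $|x|<a$ we define the trapped fraction, its mean, and the optimal efficiency:

$$\eta(z)=\frac1P\int_{-a}^a|u|^2dx,\qquad \bar\eta(Z)=\frac1Z\int_0^Z\eta\,dz,\qquad \eta_*=\sup_{u(0)}\ \limsup_{Z\to\infty}\bar\eta(Z).$$

The tight-binding model [1,2] places no limit on the efficiency. Its coupling energy per unit power is bounded, so a strong single-site input keeps almost all its power at any coupling. Any limit must therefore come from the continuous model.

## 3. Upper limit on localization in continuous structures

Our tool is a weighted momentum balance of Morawetz type [6]. Such balances have been used to control the non-radiating part of a defocusing wave near a localized potential [7,8]. Closest in spirit is Tao's input-independent bound for radial waves in high dimensions [7]. A lattice exerts a force at all distances, and the new step is a weight that makes the balance an exact comparison with a linear mode.

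Choose an even, locally Lipschitz *comparison guide* $U$ such that

$$U'(x)\ge\max\{0,\,V'(x),\,-V'(-x)\}\quad(x>0),\qquad U'(x)=F>0\quad(x>a). \tag{2}$$

Let $\psi>0$ be the normalized fundamental mode of $-\partial_x^2+U$, with eigenvalue $E_U$, and put $\eta_U=\int_{-a}^a\psi^2dx$.

**Theorem 1.** *For every input, every defocusing response and every $Z>0$,*

$$\bar\eta(Z)\le\eta_U\left(1+\frac{2\sqrt{\mathcal E/P}}{FZ}\right). \tag{3}$$

*In particular, $\eta_*\le\eta_U<1$.*

*Proof.* By continuous dependence we may take $u(0)\in H^2$. Put $\rho=|u|^2$, $j=2\,\mathrm{Im}(\bar uu_x)$ and $p=\rho g(\rho)-G(\rho)\ge0$. Equation (1) gives

$$j_z+\left(4|u_x|^2-\rho_{xx}+2p\right)_x=-2V'\rho .$$

Let $R=\psi^2$ and $\beta=R'/R$. Expanding $|2u_x-\beta u|^2\ge0$, as in the classical ground-state substitution, gives $4|u_x|^2\ge2\beta\rho_x-\beta^2\rho$. For an odd nondecreasing weight $b(x)$, condition (2) gives $bV'\le bU'$. Multiplying the balance by $b$ and integrating by parts, we obtain

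$$\frac{d}{dz}\int bj\,dx\ge\int\Lambda\rho\,dx,\qquad \Lambda=-(2\beta b'+b'')'-\beta^2b'-2bU'. \tag{4}$$

We now construct $b$ so that $\Lambda=\mathbf 1_{|x|<a}-\eta_U$.

*Equation for the weight.* The mode equation reads $\beta'+\beta^2/2=2(U-E_U)$, so $\beta''+\beta\beta'=2U'$. It follows that

$$R\Lambda=-\left[R\,(b'+\beta b)'\right]',\qquad R\beta'=-2h,\qquad h(x)=\int_{|x|}^\infty U'R\,dt>0 .$$

Since $-R(b'+\beta b)'=-(Rb')'+2hb$, it suffices to solve

$$-(Rb')'+2hb=\Gamma,\qquad \Gamma(x)=\int_0^xR\,(\mathbf 1_{|t|<a}-\eta_U)\,dt. \tag{5}$$

Let $m(x)=\int_x^\infty R\,dt$. For $x\ge a$ we have $h=Fm$ and $\Gamma=\eta_Um$, so the constant $\eta_U/2F$ solves (5) there. Continue this solution to $x=0$. The function $m/R$ solves the homogeneous equation, and we add the multiple of it that makes $b(0)=0$. Finally, extend $b$ as an odd function.

For $x\ge a$, the mode $\psi$ is an Airy function and $m/R=-\beta'/2F$. The Airy asymptotics $\beta\sim-2\sqrt{Fx}$ may be differentiated, and give

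$$b\to\eta_U/2F,\qquad b'=O(x^{-3/2}),\qquad b''=O(x^{-5/2}).$$

These bounds justify the integrations by parts in (4).

*Monotonicity of the weight.* On $x\ge0$, write (5) as $(Rb')'=2h(b-\theta)$ with $\theta=\Gamma/2h\ge0$. On $[0,a]$, $\Gamma$ increases and $h$ does not. Beyond $a$, $\theta$ is constant. Hence $\theta$ is nondecreasing. Suppose that $b'(x_1)<0$ for some $x_1>0$.

- If $b(x_1)\le\theta(x_1)$, move to the right. While $b'<0$ we have $b\le\theta$, so $Rb'$ cannot increase. It therefore stays below a negative constant, and $b\to-\infty$.
- If $b(x_1)>\theta(x_1)$, move to the left. While $b'<0$ we have $b>\theta$, so $Rb'$ becomes more negative. Thus $b'<0$ on $[0,x_1]$, and $b(0)>b(x_1)>0$.

Both cases contradict the construction. Hence $b'\ge0$ and $|b|\le\eta_U/2F$.

Inequality (4) now reads $\frac{d}{dz}\int bj\,dx\ge P(\eta-\eta_U)$, while $|\int bj\,dx|\le\eta_U\sqrt{P\mathcal E}/F$. Integration over $[0,Z]$ gives (3). ∎

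The choice $U=F|x|$ with $F=\|V'\|_\infty$ is always allowed. Its mode is proportional to $\mathrm{Ai}(F^{1/3}|x|+\alpha)$, where $\alpha=-1.0188\ldots$ is the first zero of $\mathrm{Ai}'$. With $t=aF^{1/3}+\alpha$, we obtain

$$\eta_*\le1-\frac{\mathrm{Ai}'(t)^2-t\,\mathrm{Ai}(t)^2}{|\alpha|\,\mathrm{Ai}(\alpha)^2}\le\frac{aF^{1/3}}{|\alpha|}. \tag{6}$$

The second inequality holds because the mode peaks at $x=0$.

Thus the optimal efficiency for any fixed number of waveguides tends to zero with the contrast. For a saturable response $g\le g_\infty$, the ratio $\mathcal E/P$ is at most $\langle u(0),Hu(0)\rangle/P+g_\infty$. The finite-distance correction in (3) is then uniform in the input power as well. The proof did not use periodicity, so it also covers aperiodic arrays.

## 4. Optimal single-site trapping in deep lattices

Single-site gap solitons in deep lattices have previously been constructed by reduction to the discrete model [9,10]. To compare them with arbitrary beams we need their leakage to relative accuracy $o(1)$, so we construct them directly.

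From now on $g'(0)>0$ and $V=\omega^2v(x)$ with $\omega$ large. The profile $v$ is smooth, even and $2a$-periodic, with $v(0)=0$, $v''(0)>0$ and $v'>0$ on $(0,a)$. The window is one lattice cell. Positive constants $c,C$ depend only on $v$ and $g$. Define

$$S(x)=\int_0^x\!\sqrt v\,dt,\qquad \sigma=\sqrt{v''(0)/2},\qquad A(x)=\exp\int_0^x\frac{\sigma-S''}{2S'}dt,\qquad k=\omega\sqrt{v(a)} .$$

The functions $S$ and $A$ are smooth on $[0,a]$.

We use the following standard facts about the first band $[E_-,E_+]$ of $H$ at large $\omega$ [11,12].

- The edges $E_-$ and $E_+$ are the lowest Neumann and Dirichlet eigenvalues of the cell, and $E_\pm=\omega\sigma+O(1)$.
- The band width $W=E_+-E_-$ satisfies $\omega^{-1}\ln W\to-2S(a)$.
- The higher bands and the higher Neumann eigenvalues lie above $E_++c\omega$.

**Theorem 2.** *As $\omega\to\infty$,*

$$1-\eta_*=(1+o(1))\,\tau,\qquad \tau=A(a)^2\sqrt{\frac{\sigma}{\pi\omega\,v(a)}}\;e^{-2\omega S(a)}. \tag{7}$$

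*A stationary soliton in the first gap attains this asymptotic value. For $V=s\sin^2x$,*

$$1-\eta_*=(1+o(1))\,\frac{2}{\sqrt\pi}\,s^{-1/4}e^{-2\sqrt s}. \tag{8}$$

The optimum is the same for every admissible response $g$. Both halves of the proof use the following WKB estimate.

**Lemma.** *Let $\phi$ be even, and positive and nonincreasing on $[0,a]$. Suppose that on this interval*

$$\phi''=(V-\omega\sigma+q)\phi,\qquad |q|\le C,\qquad \phi'(0)=0,\qquad \phi'(a)/\phi(a)=-(1+o(1))k .$$

*Then $\phi=(1+o(1))\phi(0)Ae^{-\omega S}$ uniformly on $[0,a]$. If also $\int_a^\infty\phi^2dx=(1+o(1))\phi(a)^2/2k$, the fraction of power outside the cell is $(1+o(1))\tau$.*

*Proof.* The function $\chi=Ae^{-\omega S}$ satisfies $\chi''=(V-\omega\sigma+A''/A)\chi$. For $y=\phi'/\phi-\chi'/\chi$ we have $y(a)=o(\omega)$ and $(\phi\chi y)'=(q-A''/A)\phi\chi$. Integrating from $x$ to $a$ and using the monotonicity of $\phi$,

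$$|y(x)|\le|y(a)|\frac{\chi(a)}{\chi(x)}+C\int_x^a\frac{\chi(t)}{\chi(x)}dt .$$

Since $S'(x)\ge cx$, we have $\chi(t)/\chi(x)\le Ce^{-c\omega(t^2-x^2)}$ for $t\ge x$. Therefore

$$\int_0^a|y|\,dx\le C|y(a)|/\omega+C\omega^{-1/2}=o(1),$$

which is the first claim. Laplace's method then gives $\int_{-a}^a\phi^2dx=(1+o(1))\phi(0)^2\sqrt{\pi/\omega\sigma}$, and the second claim follows. ∎

*Proof of Theorem 2.*

*No beam leaks less.* Take $U=V$ in the cell, continued outside with slope $F=\max|V'|$. Dirichlet–Neumann bracketing gives $E_-\le E_U\le E_+$. The mode $\psi$ decreases for $x>0$, because $\beta'=-2h/R<0$ and $\beta(0)=0$.

For $x\ge a$, $\psi$ is an Airy function whose argument starts at $(V(a)-E_U)/F^{2/3}\to\infty$. Hence $\psi'(a)/\psi(a)\sim-k$ and $\int_a^\infty\psi^2dx\sim\psi(a)^2/2k$. The Lemma and Theorem 1 give $1-\eta_*\ge(1+o(1))\tau$.

*Outer part of the soliton.* We seek $u=e^{-i\mu z}\phi(x)$ with $\mu=E_++1/\omega$ and $\phi$ real and even. Let $H_D$ be $H$ on $(a,\infty)$ with a Dirichlet condition. It is the restriction of $H$ to functions odd about $a$. Thus $(H_D-\mu)^{-1}$ has norm at most $\omega$ on $L^2$, and norm $O(\omega^3)$ from $L^2$ to $H^2$.

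Solve $\zeta''=(V-\mu)\zeta$ on $[a,3a/2]$ with $\zeta(a)=1$ and $\zeta(3a/2)=0$. There $V-\mu\ge c\omega^2$, so $0\le\zeta\le e^{-c\omega(x-a)}$. In the variable $t=k(x-a)$, it follows that $\zeta\to e^{-t}$ in $C^1_{\rm loc}$ and in $L^2$. Multiply $\zeta$ by a fixed smooth cutoff that equals one on $[a,5a/4]$ and vanishes near $3a/2$, and extend it by zero. Then $\|(H-\mu)\zeta\|=O(e^{-c\omega})$.

For $0\le\xi\le\omega^{-4}$, the function $\xi(\zeta+r)$ solves the stationary equation on $(a,\infty)$, with value $\xi$ at $a$, if

$$r=-(H_D-\mu)^{-1}\left[(H-\mu)\zeta+g\big(\xi^2(\zeta+r)^2\big)(\zeta+r)\right].$$

On the unit ball of $H^2$, the nonlinear term has $L^2$ norm and Lipschitz constant $O(\omega^{-8})$. The map is therefore a contraction. Its fixed point is continuous in $\xi$ and has $\|r\|_{H^2}=O(\omega^{-5})$. Uniformly in $\xi$,

$$\kappa(\xi):=-(\zeta+r)'(a)=(1+o(1))k,\qquad\int_a^\infty(\zeta+r)^2dx=\frac{1+o(1)}{2k}. \tag{9}$$

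Extend $\kappa$ as a constant for $\xi>\omega^{-4}$.

*Inner part of the soliton.* Minimize over real $\phi\in H^1(0,a)$ the functional

$$\int_0^a\left(\phi'^2+(V-\mu)\phi^2+G(\phi^2)\right)dx+2\int_0^{|\phi(a)|}\xi\,\kappa(\xi)\,d\xi .$$

The quadratic part of the first integral is at least $-(2/\omega)\|\phi\|^2$, while $G(I)\ge g(1)(I-1)$. The functional is therefore coercive and has a minimizer. The minimum is negative, as a small multiple of the Dirichlet mode shows. Replacing $\phi$ by $|\phi|$, we obtain a nonzero solution of

$$\phi''=(V+g(\phi^2)-\mu)\phi,\qquad\phi'(0)=0,\qquad\phi'(a)=-\kappa(\phi(a))\phi(a). \tag{10}$$

It is strictly positive, by uniqueness for this differential equation.

This solution is nonincreasing. Otherwise, take a maximal interval on which $\phi'>0$, so that $\phi'$ vanishes at both ends. The coefficient $V+g(\phi^2)-\mu$ is nonnegative at the left end and increases along the interval. Then $\phi'$ increases throughout, a contradiction.

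Next, $\phi''\ge-\mu\phi(0)$ gives $\phi\ge\phi(0)/2$ on $[0,\mu^{-1/2}]$. Multiplying (10) by $\phi$ and integrating gives

$$\int_0^ag(\phi^2)\phi^2dx\le(2a/\omega)\,\phi(0)^2 .$$

Together these imply $g(\phi(0)^2/4)=O(\omega^{-1/2})$, so $\phi(0)\to0$ and $g(\phi^2)$ is bounded. The Lemma applies and shows that $\phi(a)$ is exponentially small. In particular, $\phi(a)\le\omega^{-4}$.

The inner solution therefore joins the outer one with $\xi=\phi(a)$, with continuous derivative. By (9) and the Lemma, the resulting soliton leaks $(1+o(1))\tau$ at every $z$. This proves (7).

For $v=\sin^2x$ we have $\omega=\sqrt s$, $a=\pi/2$, $\sigma=1$, $S=1-\cos x$ and $A=1/\cos(x/2)$, which gives (8). ∎

## 5. Crossover to discrete trapping of a Gaussian beam

It remains to treat an input that is not a soliton. At low power a single-site input spreads over the diffraction length, which is of order $1/W$. The rigorous tight-binding reductions on an infinite lattice [13,14] cover a bounded number of these lengths, for inputs lying in one band or exponentially close to it. Exponentially long localization is known for a finite number of wells in a confining potential [15].

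We adapt the energy argument familiar from discrete self-trapping [16]. The point is to control the energy that passes to the higher bands. Put $H_0=H-E_-$.

**Theorem 3.** *Let $u(0)=\sqrt P\,\phi_0$ with $\|\phi_0\|=1$ and $e_0:=\langle\phi_0,H_0\phi_0\rangle\le1$. Suppose that $\nu:=g'(0)P\sqrt\omega$ lies in $[W,1/\omega]$, and put $\epsilon=\sqrt{(e_0+\nu)/\omega}$. For large $\omega$,*

$$\eta(z)\ge2\eta(0)-1-C\left(\epsilon+W/\nu+\epsilon\nu z\right) \tag{11}$$

*as long as the right side exceeds $1/2$.*

*Proof.* A phase factor replaces $H$ by $H_0$ in (1). Let $\Pi$ project on the first band, and write

$$u_1=\Pi u,\qquad f(u)=g(|u|^2)u,\qquad N(u)=\int G(|u|^2)dx .$$

*Higher bands.* We use $\|y'\|^2\le\langle y,H_0y\rangle+E_-\|y\|^2$ and $\|y\|_\infty^2\le\|y\|\|y'\|$. At $z=0$ they give $N(u)\le CP\nu$. Energy conservation then gives $\langle u,H_0u\rangle\le CP\omega\epsilon^2\le CP$ for all $z$. The same two inequalities and the spectral gap yield

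$$\|u\|_\infty^2+\|u_1\|_\infty^2\le C\nu,\qquad\|u-u_1\|\le C\epsilon\sqrt P .$$

*First-band energy.* Let $J=\langle u_1,H_0u_1\rangle+N(u_1)$ and $Y=H_0u_1+\Pi f(u_1)$. Then

$$i\partial_zu_1=Y+\Pi\big(f(u)-f(u_1)\big),\qquad dJ/dz=2\,\mathrm{Re}\langle Y,\partial_zu_1\rangle .$$

The term $\|Y\|^2$ drops out of the real part, so

$$|dJ/dz|\le2\|Y\|\,\|f(u)-f(u_1)\|\le CP\nu^2\epsilon .$$

Since $0\le\langle u_1,H_0u_1\rangle\le WP$, we find

$$N(u_1(z))\ge N(u_1(0))-WP-CP\nu^2\epsilon z. \tag{12}$$

*Site amplitudes.* Let $w_n$ be the normalized Neumann ground state of the $n$th cell, extended by zero. Write $u_1=\sqrt P\,(\sum c_nw_n+r)$ with $r$ orthogonal to every $w_n$.

The Neumann forms of $r$ for $H_0$, summed over the cells, equal $\langle u_1,H_0u_1\rangle/P\le\omega\epsilon^2$. The Neumann gap gives $\|r\|\le C\epsilon$, and then $\|r'\|\le C\epsilon\sqrt\omega$, with derivatives taken inside each cell. The Sobolev inequality on each cell gives $\|r\|_{L^4}\le C\epsilon\,\omega^{1/8}$.

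The number $M=\omega^{-1/2}\int w_0^4dx$ satisfies $c\le M\le C$. The upper bound follows from $\int_{-a}^aw_0'^2dx\le E_-$. The lower bound holds because $\int Vw_0^2dx\le E_-$ confines half of $w_0^2$ to $|x|\le C\omega^{-1/2}$.

Using $G(I)=\tfrac12g'(0)I^2(1+O(I))$ and $\nu\le\epsilon$, we obtain

$$N(u_1)=\tfrac12MP\nu\Big(\sum|c_n|^4+O(\epsilon)\Big),\qquad\eta=|c_0|^2+O(\epsilon).$$

Since $|c_0|^4\ge2|c_0|^2-1$, inequality (12) bounds $\sum|c_n(z)|^4$ from below by the right side of (11).

Finally, $\sum|c_n|^2\le1$. While $\sum|c_n|^4>1/2$, the value $|c_0|^2=1/2$ is impossible, so by continuity $|c_0|^2>1/2$. Then $|c_0|$ is the largest amplitude, and $|c_0|^2\ge\sum|c_n|^4$. Enlarging $C$ gives (11). ∎

Fix a loss tolerance $0<\delta<1/2$ and choose the power so that $\nu=4CW/\delta$, with $C$ from (11). Two inputs are of particular interest.

**Gaussian input.** For $\phi_0\propto e^{-\omega\sigma x^2/2}$ we have $\eta(0)\to1$ and

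$$(H-\omega\sigma)\phi_0=\omega^2(v-\sigma^2x^2)\phi_0=O(\omega^2x^4)\,\phi_0 .$$

Hence $\|H_0\phi_0\|=O(1)$. The gap then gives $e_0\le W+C/\omega$, so $\epsilon=O(1/\omega)$. For large $\omega$,

$$\eta(z)\ge1-\delta\quad\text{for}\quad 0\le z\le c_\delta\,\omega/W. \tag{13}$$

**Mode-matched input.** For the normalized first-band part of this Gaussian, $\eta(0)\to1$ and $e_0\le W$. The same efficiency then persists up to $z=c_\delta\sqrt{\omega/W}\,/W$, which is an exponentially large number of diffraction lengths.

Equations (3), (6) and (13) establish both sides of the crossover. In a weak lattice every beam spends most of a long propagation distance outside the central guides. In a deep lattice a Gaussian beam of suitable power remains in one guide long after a linear beam has left it.

## 6. Consequences for LiNbO$_3$ waveguide arrays

We approximate the array of Ref. [3] by a sinusoidal profile of period $d$ and contrast $\Delta n$. Measuring $x$ in units of $d/\pi$ gives $V=s\sin^2x$, with

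$$s=8n_0d^2\Delta n/\lambda^2,\qquad F=s .$$

For $d=19\,\mu$m, $\lambda=0.532\,\mu$m and $n_0=2.234$, this is $s\approx2.28\times10^4\,\Delta n$.

Equation (6) bounds the long-distance mean fraction in $N$ adjacent guides by $1.55\,Ns^{1/3}$. With tabulated Airy values, it also shows that 99% efficiency in one guide requires

$$s>3.3,\qquad\text{that is,}\qquad\Delta n>1.4\times10^{-4}.$$

This necessary condition lies between the two contrasts compared in Ref. [3], $1.1\times10^{-4}$ and $2.8\times10^{-4}$. No input shape, power or defocusing material can reach 99% at the lower one.

For a small tolerated leakage $\delta$, Eq. (8) shows that the contrast which is both necessary and sufficient is, to leading order,

$$\Delta n\simeq\frac{\lambda^2}{32\,n_0d^2}\ln^2\frac1\delta .$$

## 7. Conclusions

We have proved that the index profile alone limits self-trapping in a defocusing array. The limit is set by a linear comparison guide, vanishes for weak modulation, and is asymptotically attained by gap solitons for strong modulation. In the latter regime, a Gaussian beam also stays trapped over arbitrarily many diffraction lengths.

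Some questions remain open. We have not shown that the exponent $1/3$ in (6) is optimal for a fixed period, nor located the threshold for a particular Gaussian beam at moderate contrast. Theorem 3 concerns long but finite distances, and we make no claim about the stability of the soliton in Theorem 2. Step-index profiles are not covered.
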